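\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ep}{\epsilon}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Bt}{\tilde{B}}
\newcommand{\Bct}{\tilde{\mathcal{B}}}
\newcommand{\Ft}{\tilde{F}}
\newcommand{\bb}{\mathtt{b}}
\newcommand{\bbt}{\tilde{\mathtt{b}}}
\newcommand{\Ord}{\mathrm{O}}
\newcommand{\Ordc}{\mathcal{O}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Div}{div}
\newcommand{\norm}[1]{\|#1\|}
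\newcommand{\nnorm}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\iip}[2]{\langle\!\langle #1,#2\rangle\!\rangle}
\newcommand{\AND}{\quad\text{and}\quad}
\newcommand{\step}[1]{\par\medskip\noindent\underline{#1}\par\nopagebreak\medskip}

\begin{document}

\title{A short proof of the Fuchsian global existence theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
We give a short proof of the theorem of Beyer, Oliynyk and Olvera-Santamar\'{i}a on the global existence and decay of small solutions to symmetric hyperbolic systems with a Fuchsian singularity. The proof rests on one linear energy inequality, which is applied first to the solution and then to its damped component. It needs two fewer derivatives than the original, and it replaces a lower bound on the damping that is quadratic in the Sobolev index by a linear one.
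\end{abstract}

\maketitle

\section{Introduction}

A symmetric hyperbolic system
\begin{equation}\label{fuchs}
B^0(t,u)\partial_t u+B^i(t,u)\nabla_i u=\frac1t\Bc(t,u)\Pbb u+F(t,u),
\end{equation}
in which $\Pbb$ is a projection and $\Bc$ is positive, has a singularity of \textit{Fuchsian} type at $t=0$. Two problems are attached to such systems. The older one prescribes the asymptotic behaviour at $t=0$ and asks for a solution near that time; see, for example, \cite{ABIL,KR}. The other, which is our subject, prescribes data at a regular time $T_0<0$ and asks whether the solution survives until $t=0$. Oliynyk \cite[Theorem B.1]{O} showed that it does for small data and a class of coefficients $B^0$, $B^i$, $\Bc$, $F$ that are regular at $t=0$. Beyer, Oliynyk and Olvera-Santamar\'{i}a \cite[Theorem 3.8]{BOO} extended this result, together with decay estimates, to coefficients $B^i$ and $F$ containing terms of size $|t|^{-1/2}$ and $|t|^{-1}$. Their theorem and its variants have since been applied to wave equations \cite{OO} and to fluids near big bang singularities \cite{B,BO}, among other problems. A complementary theorem for systems whose solutions need not decay is proved in \cite{FOW}.

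The proof in \cite{BOO} is long. It starts from five preliminary results, which estimate the nonlinear terms and commutators one at a time. It then derives four differential inequalities, for $u$ in $L^2$ and $H^k$ and for $\Pbb u$ in $L^2$ and $H^{k-1}$, and couples them through Ehrling's lemma. The last two come from a second, projected, hyperbolic system that has its own commutators.

The purpose of this article is to obtain the whole theorem from a single linear inequality. The main observation is that the many structural hypotheses amount to one statement about the scalar function
\begin{equation*}
\ep(t)=|t|^{\frac12}+\norm{\Pbb u(t)}_{H^k}.
\end{equation*}
If \eqref{fuchs} is solved for $|t|\partial_t u$ and the $u$-dependent part of $F$ is moved to the left, then it reads
\begin{equation}\label{model}
|t|\partial_t\begin{pmatrix}\Pbb u\\ \Pbb^\perp u\end{pmatrix}
+\begin{pmatrix}\Ac_*+\mathrm{o}(1)&\Ord(\ep)\\ \Ord(\ep)&\Ord(\ep^2)\end{pmatrix}
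\begin{pmatrix}\Pbb u\\ \Pbb^\perp u\end{pmatrix}=\Ord(|t|).
\end{equation}
Here the entries are first order operators, measured by the $H^k$ norms of their coefficients, and $\Ac_*$ depends on neither $t$ nor $u$. This pattern of powers of $\ep$ survives both commutation with spatial derivatives and multiplication by $B^0$, so the terms in an energy estimate do not have to be examined individually. Only $\Ac_*$ competes with the damping. Everything else contributes a growth rate $\ep^2/|t|$, and this is integrable because of the dissipation of $\Pbb u$.

The resulting inequality is Proposition \ref{linear}. Applied to $u$, it gives global existence. Applied to $\Pbb u$, with the same operator and the same energy at one order lower, it gives decay. We record the outcome in Theorem \ref{main} and recover the full statement of \cite[Theorem 3.8]{BOO} in Corollary \ref{original}. The hypotheses of Theorem \ref{main} are weaker than those of \cite{BOO}: it needs $k>n/2+1$ in place of $k>n/2+3$, it puts no restriction on the constants $\lambda_3$, $\beta_3$, $\beta_5$, $\beta_7$, and its lower bound on the damping is linear in $k$.

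The overall order of the argument, namely a dissipative energy bound, then decay of $\Pbb u$ with the loss of one derivative, then integration of the equation for $\Pbb^\perp u$, comes from \cite{BOO,O}. The use of the Cauchy--Schwarz inequality in the last step is taken from \cite{BOO}. Dividing by $B^0$ before differentiating, where \cite{BOO} divides by $\Bc$, is the classical procedure \cite[Ch.~2]{M}, and it appears in a Fuchsian setting in \cite[\S3.4]{FOW}. Giving higher derivatives smaller weights is also a standard device. The treatment of \eqref{model} is analogous to that of square integrable perturbations of ordinary differential equations by Hartman and Wintner \cite{HW}. The only results that we use without proof are the standard ones listed in Appendix \ref{standard}.

\section{Preliminaries}

\subsection{Manifolds, bundles and operator norms}
Let $(\Sigma,g)$ be a closed Riemannian manifold of dimension $n$, and let $V$ be a vector bundle over $\Sigma$ with a positive definite fibre metric and a compatible connection. None of these depends on time. We write $\nabla$ and $|\cdot|$ for the induced connection and norm on $V$-valued tensors, $L(V)$ for the bundle of endomorphisms of $V$, and $B_R(V)=\{v\in V: |v|<R\}$. Endomorphisms act on the $V$ factor of a $V$-valued tensor, and inequalities between them refer to their quadratic forms. For $A=(A^i_j)\in L(V_x)\otimes T_x^*\Sigma\otimes T_x\Sigma$, the operator norm of \cite{BOO} is given in an orthonormal frame by
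\begin{equation}\label{opnorm}
|A|_{\op}=\sup_{v\in V_x,\ |v|\le1}\Bigl(\sum_{i,j}|A^i_jv|^2\Bigr)^{\frac12}.
\end{equation}

\subsection{Constants and order notation}
Fix $T_0<0$ and $R>0$. A \textit{coefficient} is a fibre preserving map $f(t,v)$, with values in a vector bundle over $\Sigma$, that belongs to $C^0([T_0,0),C^\infty(B_R(V)))$. We call it \textit{regular} if it belongs to $C^0([T_0,0],C^\infty(B_R(V)))$.

As in \cite{BOO}, $f=\Ord(\varphi)$ means that $f=\hat f\varphi$ on $[T_0,0)\times B_{\tilde R}(V)$ for some $\tilde R\in(0,R)$, where the coefficient $\hat f$ takes values in linear maps and is bounded, uniformly in $t$, together with each of its derivatives in $(x,v)$. If also $|\hat f|\le1$, we write $f=\Ordc(\varphi)$. A sum of tensors of different ranks in $\varphi$ is a direct sum; thus $f=\Ord(|t|^{1/2}+\Pbb v)$ means $f=|t|^{1/2}\hat f_1+\hat f_2\Pbb v$ with $\hat f_1,\hat f_2=\Ord(1)$. The same notation is used for maps of two fibre variables $(v,w)$. By compactness, regular coefficients are $\Ord(1)$. We use one $\tilde R$ for all of the finitely many relations below.

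The letter $C$ and the symbol $\lesssim$ denote constants that may depend on $k$, $T_0$, the geometry and the bounds in Section \ref{assumptions}. They never depend on $t$, on $u$, or on the size $\delta$ of the data.

\subsection{Sobolev spaces and first order operators}
We write $\ip{\cdot}{\cdot}$ for the $L^2$ inner product and $\norm{\phi}_m^2=\sum_{\ell=0}^m\ip{\nabla^\ell\phi}{\nabla^\ell\phi}$ for the square of the $H^m$ norm. A first order operator $X=X^i\nabla_i+X^\circ$ with $L(V)$-valued coefficients acts on $V$-valued tensors of every rank. We let $\norm{X}_m$ be the sum of the $H^m$ norms of $(X^i)$ and $X^\circ$. For $m>n/2$ the space $H^m$ is an algebra by Theorem \ref{product}, and so $\norm{X\phi}_m\lesssim\norm{X}_m\norm{\phi}_{m+1}$.

\section{Symmetric hyperbolic Fuchsian systems}

We study the initial value problem
\begin{align}
B^0(t,u)\partial_t u+B^i(t,u)\nabla_i u&=\frac1t\Bc(t,u)\Pbb u+F(t,u)&&\text{in $[T_0,0)\times\Sigma$,}\label{ivp1}\\
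u&=u_0&&\text{in $\{T_0\}\times\Sigma$,}\label{ivp2}
\end{align}
for a time-dependent section $u$ of $V$.

\subsection{Coefficient assumptions}\label{assumptions}
The following are the assumptions of \cite[\S3.1]{BOO}, written in block notation. The constants $\kappa$, $\gamma_1$, $\gamma_2$ are positive, and $\alpha$, $\theta$, $\lambda_a$, $\beta_a$ are non-negative.

\begin{enumerate}[(i)]
\item $\Pbb$ is a time-independent symmetric projection on $V$ with $\nabla\Pbb=0$. We set
\begin{equation*}
\Pbb_0=\Pbb,\quad \Pbb_1=\Pbb^\perp=\id-\Pbb\AND X_{ab}=\Pbb_aX\Pbb_b,\quad a,b\in\{0,1\},
\end{equation*}
for any endomorphism or operator $X$.

\item $B^0\in C^1([T_0,0),C^\infty(B_R(V),L(V)))$ is symmetric, $\Bc$ is regular and commutes with $\Pbb$, and
\begin{equation*}
\gamma_1^{-1}\id\le B^0\le\kappa^{-1}\Bc\le\gamma_2\,\id.
\end{equation*}
There are regular maps $\Bt^0$ and $\Bct$, independent of $v$, such that $[\Pbb,\Bct]=0$ and
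\begin{equation*}
B^0-\Bt^0=\Ord(v),\quad \Bc-\Bct=\Ord(v),\quad B^0_{01},\,B^0_{10}=\Ord\bigl(|t|^{\frac12}+\Pbb v\bigr).
\end{equation*}

\item $F=\Ft+F_0+|t|^{-\frac12}F_1+|t|^{-1}F_2$, where $\Ft$, $F_0$, $F_1$, $F_2$ are regular, $\Ft$ is independent of $v$, and
\begin{gather*}
F_0=\Ord(v),\quad \Pbb F_1=\Ordc(\lambda_1v),\quad \Pbb^\perp F_1=\Ordc(\lambda_2\Pbb v),\\
\Pbb F_2=0,\quad \Pbb^\perp F_2=\Ordc\bigl(\lambda_3R^{-1}\,\Pbb v\otimes\Pbb v\bigr).
\end{gather*}

\item The components $B^i$ of the $L(V)\otimes T\Sigma$-valued map $B$ are symmetric, and $B=B_0+|t|^{-\frac12}B_1+|t|^{-1}B_2$ with $B_0$, $B_1$, $B_2$ regular. There is a regular map $\Bt_2$, independent of $v$, such that
\begin{gather*}
(B_1)_{00}=\Ord(1),\quad (B_1)_{01},\,(B_1)_{10}=\Ordc(\alpha),\quad (B_1)_{11}=\Ord(\Pbb v),\\
(B_2-\Bt_2)_{00}=\Ord(v),\quad (B_2)_{01},\,(B_2)_{10}=\Ord(\Pbb v),\quad (B_2)_{11}=\Ord(\Pbb v\otimes\Pbb v).
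\end{gather*}

\item Let $\Div B(t,v,w)$ be the map obtained by expanding $\partial_t(B^0(t,u))+\nabla_i(B^i(t,u))$, eliminating $\partial_tu$ by means of \eqref{ivp1}, and writing $(v,w)$ for $(u,\nabla u)$. Then
\begin{align*}
(\Div B)_{00}&=\Ordc\bigl(\theta+|t|^{-\frac12}\beta_0+|t|^{-1}\beta_1\bigr),\\
(\Div B)_{01}&=\Ordc\bigl(\theta+|t|^{-\frac12}\beta_2+|t|^{-1}\beta_3R^{-1}\Pbb v\bigr),\\
(\Div B)_{10}&=\Ordc\bigl(\theta+|t|^{-\frac12}\beta_4+|t|^{-1}\beta_5R^{-1}\Pbb v\bigr),\\
(\Div B)_{11}&=\Ordc\bigl(\theta+|t|^{-\frac12}\beta_6R^{-1}\Pbb v+|t|^{-1}\beta_7R^{-2}\,\Pbb v\otimes\Pbb v\bigr).
\end{align*}
\end{enumerate}

We also fix any constants $\tilde\kappa\ge\kappa$ and $0<\tilde\gamma_1\le\gamma_1$ for which
\begin{equation}\label{tilde}
\tilde\gamma_1^{-1}\Pbb\le B^0_{00}\le\tilde\kappa^{-1}\Bc\Pbb.
\end{equation}
By (ii), $\tilde\kappa=\kappa$ and $\tilde\gamma_1=\gamma_1$ is one possible choice.

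The decay rates involve the coefficients frozen at $(t,v)=(0,0)$, which we denote by
\begin{equation*}
B^0_*=\Bt^0(0),\quad \Bc_*=\Bct(0)\AND B_*=\Pbb\Bt_2(0)\Pbb.
\end{equation*}
Setting $v=0$ and letting $t\nearrow0$ in (ii) shows that $B^0_*$ and $\Bc_*$ are invertible and commute with $\Pbb$. Define
\begin{equation}\label{frozen}
\Ac_*=(B^0_*)^{-1}\bigl(B_*^i\nabla_i+\Bc_*\Pbb\bigr)\AND K^i_j=B^0_*\nabla_j\bigl((B^0_*)^{-1}B_*^i\bigr).
\end{equation}
Let $\bb_*$ be the maximum over $x\in\Sigma$ of the norm of the linear map $(w_i)\mapsto(K^i_jw_i)$ on $V_x\otimes T^*_x\Sigma$, and put
\begin{equation}\label{zetam}
\zeta_m=\tilde\kappa-\tilde\gamma_1\bigl(\tfrac12\beta_1+m\bb_*\bigr).
\end{equation}
This will be the damping rate of the $H^m$ energy.

\subsection{Preliminary estimates}
From now on, (i)--(v) hold and $k\in\Zbb_{>n/2+1}$. Fix $r_0\in(0,1]$ so small that $\norm{u}_k\le r_0$ implies $|u|+|\nabla u|\le\tilde R/2$ on $\Sigma$. All coefficients are evaluated at $(t,u)$ with $T_0\le t<0$ and $\norm{u}_k\le r_0$. By Theorems \ref{product} and \ref{moser},
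\begin{equation}\label{rule}
f=\Ord(\varphi)\quad\Longrightarrow\quad\norm{f(t,u)}_m\lesssim\norm{\varphi(t,u)}_m,\qquad m\in\{k-1,k\}.
\end{equation}

We first write \eqref{ivp1} in linear form. By (iii), $|t|(F-\Ft)=Nu$ for an endomorphism $N$ of the form
\begin{equation}\label{N}
N\phi=|t|\hat F_0\phi+\lambda_1|t|^{\frac12}\Pbb\hat F_1\phi+\Pbb^\perp\bigl(|t|^{\frac12}\hat F_2\Pbb\phi+\hat F_3(\Pbb u\otimes\Pbb\phi)\bigr),\qquad \hat F_a=\Ord(1).
\end{equation}
Since $t<0$, equation \eqref{ivp1} is therefore equivalent to
\begin{equation}\label{Lu}
Lu=|t|(B^0)^{-1}\Ft,
\end{equation}
where
\begin{equation*}
L=|t|\partial_t+\Ac,\quad \Ac=(B^0)^{-1}\Dc\AND \Dc=|t|B^i\nabla_i+\Bc\Pbb-N.
\end{equation*}
The energy identity for $L$ will contain the endomorphism
\begin{equation*}
M=\tfrac12|t|\Div B-\Bc\Pbb+N.
\end{equation*}
The next lemma makes \eqref{model} precise. It is stated in terms of
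\begin{equation*}
\ep_m=|t|^{\frac12}+\norm{\Pbb u}_m\AND \nu=|t|+(\lambda_1+\alpha)|t|^{\frac12},
\end{equation*}
which satisfy
\begin{equation}\label{sizes}
\ep_m^2\lesssim\nu+\norm{\Pbb u}_m\lesssim\ep_m\lesssim1,\qquad m\le k.
\end{equation}

\begin{lem}\label{blocks}
For $m\in\{k-1,k\}$ and $a,b\in\{0,1\}$,
\begin{gather}
\norm{B^0_{ab}}_m\lesssim\ep_m^{|a-b|},\qquad \norm{\Ac_{ab}}_m\lesssim\ep_m^{a+b},\qquad \norm{\Ac_{01}}_m\lesssim\nu+\norm{\Pbb u}_m,\label{blockA}\\
\norm{M_{ab}}_{L^\infty}\lesssim\ep_k^{a+b},\qquad M_{00}\le-\tilde\kappa B^0_{00}+\bigl(\tfrac12\beta_1+C|t|^{\frac12}\bigr)\Pbb.\label{blockM}
\end{gather}
Moreover, the quantity
\begin{equation*}
\eta=|t|^{\frac12}+\norm{B^0-B^0_*}_k+\norm{\Ac-\Ac_*}_k
\end{equation*}
is bounded, and it tends to zero as $|t|+\norm{u}_k\to0$.
\end{lem}

\begin{proof}
By \eqref{rule}, the bounds \eqref{blockA} with $\Dc$ in place of $\Ac$ are read off from (ii), (iv) and \eqref{N}; note that $\Bc\Pbb$ has only a $00$ block. In the same way, \eqref{blockM} is read off from (v), \eqref{tilde} and \eqref{N}.

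Since $B^0=\Ord(1)$ is uniformly positive, $(B^0)^{-1}=\Ord(1)$. The identities
\begin{equation*}
[\Pbb,X]=X_{01}-X_{10}\AND[\Pbb,(B^0)^{-1}]=-(B^0)^{-1}[\Pbb,B^0](B^0)^{-1}
\end{equation*}
then show that the blocks of $(B^0)^{-1}$ obey the same bounds as those of $B^0$. Multiplying blocks, and using $|a-c|+c\ge a$ and \eqref{sizes}, we get
\begin{gather*}
\norm{\Ac_{ab}}_m\lesssim\sum_{c=0}^1\ep_m^{|a-c|}\ep_m^{c+b}\lesssim\ep_m^{a+b},\\
\norm{\Ac_{01}}_m\lesssim\norm{\Dc_{01}}_m+\ep_m^3\lesssim\nu+\norm{\Pbb u}_m.
\end{gather*}
In particular, $\eta$ is bounded.

Finally, let $|t|+\norm{u}_k\to0$. Then $N$ and all blocks of $\Dc$ other than $\Dc_{00}$ tend to zero in $H^k$, because $\ep_k\to0$. By (ii), (iv) and the regularity of $\Bt^0$, $\Bct$ and $\Bt_2$, we also have $B^0\to B^0_*$, $\Bc\to\Bc_*$ and $|t|\Pbb B\Pbb\to B_*$ in $H^k$. Hence $(B^0)^{-1}\to(B^0_*)^{-1}$ and $\Ac\to\Ac_*$.
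\end{proof}

\begin{lem}\label{comm}
Suppose $1\le\ell\le k$, $\phi\in H^\ell$, and $X$ is a first order operator with coefficients in $H^k$. Then
\begin{align}
\norm{[\nabla^\ell,X]\phi}_0&\lesssim\norm{X}_k\norm{\phi}_\ell,\label{comm1}\\
\norm{B^0_*[\nabla^\ell,\Ac_*]\phi}_0&\le\ell\,\bb_*\norm{\nabla^\ell\phi}_0+C\norm{\phi}_{\ell-1}.\label{comm2}
\end{align}
\end{lem}

\begin{proof}
By the Leibniz rule, $[\nabla^\ell,X]\phi$ is the sum of $X^i[\nabla^\ell,\nabla_i]\phi$ and of terms that, up to the order of their indices, have the form
\begin{equation*}
\nabla^jX^i\,\nabla^{\ell-j}\nabla_i\phi\quad\text{or}\quad\nabla^jX^\circ\,\nabla^{\ell-j}\phi,\qquad1\le j\le\ell.
\end{equation*}
By the Ricci identity, $[\nabla^\ell,\nabla_i]$ has order at most $\ell-1$ and smooth coefficients. So \eqref{comm1} follows from the product estimate $H^{k-j}\cdot H^{j-1}\subset L^2$.

For $X=\Ac_*$ the coefficients are smooth, and the only terms with $\ell$ derivatives on $\phi$ are the $\ell$ terms $\nabla X^i\,\nabla^{\ell-1}\nabla_i\phi$. After multiplication by $B^0_*$, each of these is obtained by applying $K$ to one slot of $\nabla^\ell\phi$ and permuting the slots. Its pointwise norm is thus at most $\bb_*|\nabla^\ell\phi|$, which gives \eqref{comm2}.
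\end{proof}

For a weight $h\in(0,1]$, define the energy inner product and norm by
\begin{equation*}
\iip{\phi}{\psi}_m=\sum_{\ell=0}^mh^{2\ell}\ip{\nabla^\ell\phi}{B^0\nabla^\ell\psi}\AND\nnorm{\phi}_m^2=\iip{\phi}{\phi}_m.
\end{equation*}
By (ii), with constants independent of $h$,
\begin{equation}\label{equiv}
h^\ell\norm{\phi}_\ell\lesssim\nnorm{\phi}_m\lesssim\norm{\phi}_m,\qquad0\le\ell\le m.
\end{equation}
Once $h$ has been fixed, we let constants depend on it, and the norms $\nnorm{\cdot}_m$ and $\norm{\cdot}_m$ are equivalent.

\begin{prop}\label{linear}
For every $\rho>0$, there are constants $h\in(0,1]$, $r\in(0,r_0]$ and $C>0$ with the following property. Suppose $u\in C^0(I,H^k)\cap C^1(I,H^{k-1})$ solves \eqref{ivp1} on an interval $I\subset[T_0,0)$ and $\norm{u}_k\le r$. If $m\in\{k-1,k\}$, $\phi\in C^0(I,H^m)\cap C^1(I,H^{m-1})$ and $L\phi\in C^0(I,H^m)$, then
\begin{equation}\label{key}
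\tfrac12|t|\partial_t\nnorm{\phi}_m^2\le-(\zeta_m-\rho)\nnorm{\Pbb\phi}_m^2+C\ep_k^2\nnorm{\phi}_m^2+\iip{\phi}{L\phi}_m.
\end{equation}
\end{prop}

\begin{proof}
For $\ell\le m$, the tensor $z=\nabla^\ell\phi$ satisfies $Lz=\nabla^\ell L\phi-[\nabla^\ell,\Ac]\phi$, and the right side lies in $C^0(I,L^2)$ by \eqref{comm1}. Theorem \ref{identity} therefore gives
\begin{equation*}
\tfrac12|t|\partial_t\ip{z}{B^0z}=\ip{z}{Mz}+\ip{z}{B^0Lz}.
\end{equation*}
Multiplying by $h^{2\ell}$ and summing over $\ell$, we obtain
\begin{equation}\label{Qid}
\tfrac12|t|\partial_t\nnorm{\phi}_m^2=Q(\phi,\phi)+\iip{\phi}{L\phi}_m,
\end{equation}
where $Q$ is the bilinear form
\begin{equation*}
Q(\phi,\psi)=\sum_{\ell=0}^mh^{2\ell}\ip{\nabla^\ell\phi}{M\nabla^\ell\psi-B^0[\nabla^\ell,\Ac]\psi}.
\end{equation*}
We estimate $Q$ block by block.

Let $p=\Pbb\phi$. The commutator vanishes for $\ell=0$. For $\ell\ge1$, we replace $B^0$ and $\Ac$ by $B^0_*$ and $\Ac_*$, estimate the error by \eqref{comm1}, and apply \eqref{comm2} to get
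\begin{equation*}
\norm{B^0[\nabla^\ell,\Ac]p}_0\le m\bb_*\norm{\nabla^\ell p}_0+C\norm{p}_{\ell-1}+C\eta\norm{p}_\ell.
\end{equation*}
By \eqref{tilde}, $\norm{\nabla^\ell p}_0^2\le\tilde\gamma_1\ip{\nabla^\ell p}{B^0\nabla^\ell p}$, and by \eqref{equiv}, $h^{2\ell}\norm{\nabla^\ell p}_0\norm{p}_{\ell-1}\lesssim h\nnorm{p}_m^2$. Together with the upper bound on $M_{00}$ in \eqref{blockM}, these inequalities yield
\begin{equation*}
Q(p,p)\le\bigl(-\zeta_m+C_0(h+\eta)\bigr)\nnorm{p}_m^2
\end{equation*}
with $C_0$ independent of $h$. By Lemma \ref{blocks}, we can fix $h$ and $r$ so that $C_0(h+\eta)\le\rho/2$ whenever $|t|\le r$ and $\norm{u}_k\le r$. If instead $|t|>r$, then $h+\eta\lesssim1\le\ep_k^2/r$. In both cases,
\begin{equation}\label{Q00}
Q(p,p)\le\bigl(-\zeta_m+\tfrac12\rho+C\ep_k^2\bigr)\nnorm{p}_m^2.
\end{equation}

For the other three blocks, $\nabla\Pbb=0$ implies that $\Pbb_aB^0[\nabla^\ell,\Ac]\Pbb_b=\sum_cB^0_{ac}[\nabla^\ell,\Ac_{cb}]$. Using $|a-c|+c\ge a$ again, we deduce from \eqref{blockA}, \eqref{blockM} and \eqref{comm1} that
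\begin{equation*}
|Q(\Pbb_a\phi,\Pbb_b\phi)|\lesssim\ep_k^{a+b}\norm{\Pbb_a\phi}_m\norm{\Pbb_b\phi}_m.
\end{equation*}
The terms with $(a,b)\ne(0,0)$ thus contribute at most
\begin{equation*}
C\ep_k\nnorm{p}_m\nnorm{\phi}_m+C\ep_k^2\nnorm{\phi}_m^2\le\tfrac12\rho\nnorm{p}_m^2+C'\ep_k^2\nnorm{\phi}_m^2.
\end{equation*}
Inserting this and \eqref{Q00} into \eqref{Qid} proves \eqref{key}.
\end{proof}

\subsection{Global existence and asymptotics}
We now apply Proposition \ref{linear} twice. Note that $\zeta_{k-1}\ge\zeta_k$ by \eqref{zetam}.

\begin{thm}\label{main}
Suppose $k\in\Zbb_{>n/2+1}$, assumptions (i)--(v) hold, $\zeta_k>0$ and $0<\mu<\zeta_{k-1}$. Then there are constants $\delta,C>0$ such that, whenever $u_0\in H^k$ and
\begin{equation*}
\max\Bigl\{\norm{u_0}_k,\sup_{T_0\le\tau<0}\norm{\Ft(\tau)}_k\Bigr\}\le\delta,
\end{equation*}
the following statements hold.
\begin{enumerate}[(a)]
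\item The problem \eqref{ivp1}--\eqref{ivp2} has a unique solution
\begin{equation*}
u\in C^0([T_0,0),H^k)\cap L^\infty([T_0,0),H^k)\cap C^1([T_0,0),H^{k-1}),
\end{equation*}
and $\Pbb^\perp u(0):=\lim_{t\nearrow0}\Pbb^\perp u(t)$ exists in $H^{k-1}$.
\item For $T_0\le t<0$,
\begin{equation*}
\norm{u(t)}_k^2+\sup_{\tau}\norm{\Ft(\tau)}_k^2+\int_{T_0}^t\norm{\Pbb u(\tau)}_k^2\,\frac{d\tau}{|\tau|}\le C\Bigl(\norm{u_0}_k^2+\sup_{\tau}\norm{\Ft(\tau)}_k^2\Bigr).
\end{equation*}
\item For $T_0\le t<0$,
\begin{align*}
\norm{\Pbb u(t)}_{k-1}&\le C\bigl(|t|^\mu+|t|+(\lambda_1+\alpha)|t|^{\frac12}\bigr),\\
\norm{\Pbb^\perp u(t)-\Pbb^\perp u(0)}_{k-1}&\le C\bigl(|t|^\mu+|t|^{\frac12}\bigr).
\end{align*}
\end{enumerate}
\end{thm}

\begin{proof}
After increasing $\mu$ slightly, we may assume that $\mu\notin\{\frac12,1\}$. Set $\rho=\frac13\min\{\zeta_k,\zeta_{k-1}-\mu\}$, and take $h$ and $r$ from Proposition \ref{linear}. The proposition remains true, with the same $h$ and $C$, if $r$ is decreased.

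\step{Global existence and the energy estimate}

Let $\delta<r$, let $u$ be the maximal solution on $[T_0,T^*)$ given by Theorem \ref{local}, and let $T\in(T_0,T^*]$ be the largest time such that $\norm{u}_k\le r$ on $[T_0,T)$. Put $E=\nnorm{u}_k^2$. By \eqref{Lu}, we may take $\phi=u$ and $m=k$ in \eqref{key}, which gives
\begin{equation*}
\tfrac12|t|\partial_tE\le-2\rho\nnorm{\Pbb u}_k^2+C_1\bigl(|t|+\nnorm{\Pbb u}_k^2\bigr)E+C_1|t|\,\norm{\Ft}_k\sqrt E
\end{equation*}
on $[T_0,T)$. Since $E\lesssim r^2$, we may assume that $r$ is small enough to ensure $C_1E\le\rho$. Then
\begin{equation*}
\partial_tE+\frac{2\rho}{|t|}\nnorm{\Pbb u}_k^2\lesssim E+\norm{\Ft}_k^2,
\end{equation*}
and Gronwall's inequality yields (b) on $[T_0,T)$. In particular,
\begin{equation}\label{small}
\norm{u}_k\le C\delta.
\end{equation}
If $C\delta\le r/2$, then $T=T^*$ by continuity, and $T^*=0$ by Theorem \ref{local}.

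\step{Decay of $\Pbb u$}

Put $p=\Pbb u$ and $y=\nnorm{p}_{k-1}$. Since $[L,\Pbb]=\Ac_{10}-\Ac_{01}$,
\begin{equation*}
Lp=(\Pbb Lu-\Ac_{01}u)+\Ac_{10}u\in C^0([T_0,0),H^{k-1}).
\end{equation*}
The last term lies in the range of $\Pbb^\perp$, so in $\iip{p}{Lp}_{k-1}$ it is paired with $p$ through the block $B^0_{01}$. Hence, by \eqref{Lu}, \eqref{sizes}, \eqref{blockA} and \eqref{small},
\begin{equation*}
|\iip{p}{Lp}_{k-1}|\lesssim\delta y\bigl(|t|+\norm{\Ac_{01}}_{k-1}+\norm{B^0_{01}}_{k-1}\norm{\Ac_{10}}_{k-1}\bigr)\lesssim\delta y(\nu+y).
\end{equation*}
Because $y\lesssim\delta\le1$, we also have $\ep_k^2y^2\lesssim(|t|+\delta^2)y^2\lesssim\delta y(\nu+y)$. Taking $\phi=p$ and $m=k-1$ in \eqref{key}, we find for sufficiently small $\delta$ that
\begin{equation*}
\tfrac12|t|\partial_t(y^2)\le-(\zeta_{k-1}-\rho)y^2+C\delta(y^2+\nu^2)\le-\mu y^2+\nu^2.
\end{equation*}
Consequently,
\begin{equation*}
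\partial_t\bigl(|t|^{-2\mu}y^2\bigr)\le2|t|^{-2\mu-1}\nu^2\le4|t|^{1-2\mu}+4(\lambda_1+\alpha)^2|t|^{-2\mu}.
\end{equation*}
Neither exponent on the right equals $-1$, so integration from $T_0$ to $t$ gives $y^2\lesssim|t|^{2\mu}+\nu^2$. This is the first estimate in (c).

\step{Convergence of $\Pbb^\perp u$}

We have $|t|\partial_t\Pbb^\perp u=\Pbb^\perp Lu-\Ac_{10}p-\Ac_{11}u$. By \eqref{Lu} and \eqref{blockA},
\begin{equation*}
|t|\,\norm{\partial_t\Pbb^\perp u}_{k-1}\lesssim|t|+\ep_{k-1}\norm{p}_k+\ep_{k-1}^2\lesssim\ep_{k-1}\ep_k.
\end{equation*}
The first step shows that $\ep_k^2/|t|$ has bounded integral over $[T_0,0)$, and the second shows that $\ep_{k-1}\lesssim|t|^\mu+|t|^{1/2}$. Therefore
\begin{equation*}
\int_t^0\norm{\partial_t\Pbb^\perp u(\tau)}_{k-1}\,d\tau\lesssim\Bigl(\int_t^0\ep_{k-1}^2\,\frac{d\tau}{|\tau|}\Bigr)^{\frac12}\Bigl(\int_t^0\ep_k^2\,\frac{d\tau}{|\tau|}\Bigr)^{\frac12}\lesssim|t|^\mu+|t|^{\frac12}.
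\end{equation*}
This proves both the existence of $\Pbb^\perp u(0)$ and the second estimate in (c).
\end{proof}

It remains to compare constants. The theorem in \cite{BOO} is stated in terms of
\begin{align*}
\bb=\sup_{T_0\le t<0}\Bigl(&\bigl\||\Pbb\Bct\nabla(\Bct^{-1}\Bt^0)(\Bt^0)^{-1}\Pbb\Bt_2\Pbb|_{\op}\bigr\|_{L^\infty}
+\bigl\||\Pbb\Bct\nabla(\Bct^{-1}\Bt_2)\Pbb|_{\op}\bigr\|_{L^\infty}\Bigr),\\
\bbt=\sup_{T_0\le t<0}\Bigl(&\bigl\||\Pbb\Bct\nabla(\Bct^{-1}\Pbb\Bt^0\Pbb)\Pbb(\Bt^0)^{-1}\Bt_2\Pbb|_{\op}\bigr\|_{L^\infty}
+\bigl\||\Pbb\Bct\nabla(\Bct^{-1}\Bt_2)\Pbb|_{\op}\bigr\|_{L^\infty}\Bigr).
\end{align*}

\begin{cor}[{\cite[Theorem 3.8]{BOO}}]\label{original}
Suppose $k\in\Zbb_{>n/2+3}$, $\sigma>0$, assumptions (i)--(v) hold, and
\begin{equation}\label{kappa}
\kappa>\tfrac12\gamma_1\max\bigl\{\beta_1+\beta_3+\beta_5+\beta_7+2\lambda_3,\ \beta_1+2k(k+1)\bb\bigr\}.
\end{equation}
Let $\zeta=\tilde\kappa-\frac12\tilde\gamma_1\bigl(\beta_1+(k-1)k\bbt\bigr)$. Then there is a $\delta>0$ such that, if $\norm{u_0}_k\le\delta$ and $\sup_{T_0\le\tau<0}\norm{\Ft(\tau)}_k\le\delta$, statements (a) and (b) of Theorem \ref{main} hold and, for $T_0\le t<0$,
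\begin{align*}
\norm{\Pbb u(t)}_{k-1}&\lesssim\begin{cases}
|t|+(\lambda_1+\alpha)|t|^{\frac12}&\text{if $\zeta>1$,}\\
|t|^{\zeta-\sigma}+(\lambda_1+\alpha)|t|^{\frac12}&\text{if $\frac12<\zeta\le1$,}\\
|t|^{\zeta-\sigma}&\text{if $\zeta\le\frac12$,}
\end{cases}\\
\norm{\Pbb^\perp u(t)-\Pbb^\perp u(0)}_{k-1}&\lesssim\begin{cases}
|t|^{\frac12}+|t|^{\zeta-\sigma}&\text{if $\zeta>\frac12$,}\\
|t|^{\zeta-\sigma}&\text{if $\zeta\le\frac12$.}
\end{cases}
\end{align*}
\end{cor}

\begin{proof}
By the product rule, the tensor $K$ in \eqref{frozen} can be written as
\begin{equation*}
K=\nabla B_*-(\nabla B^0_*)(B^0_*)^{-1}B_*=\Bc_*\nabla(\Bc_*^{-1}B_*)-\Bc_*\nabla(\Bc_*^{-1}B^0_*)(B^0_*)^{-1}B_*.
\end{equation*}
Since $\Pbb$ commutes with $B^0_*$, $\Bc_*$ and $\nabla$, the two tensors on the right are the limits as $t\nearrow0$ of those that appear in $\bb$, and also of those that appear in $\bbt$. Thus $|K|_{\op}\le\min\{\bb,\bbt\}$. In an orthonormal frame, \eqref{opnorm} gives
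\begin{equation*}
\Bigl(\sum_j\Bigl|\sum_iK^i_jw_i\Bigr|^2\Bigr)^{\frac12}\le\sum_i\Bigl(\sum_j|K^i_jw_i|^2\Bigr)^{\frac12}\le|K|_{\op}\sum_i|w_i|\le\sqrt n\,|K|_{\op}|w|.
\end{equation*}
As $\sqrt n\le n/4+1<(k-1)/2$, it follows that $\bb_*\le\frac12(k-1)\min\{\bb,\bbt\}$. Hence
\begin{equation*}
\zeta_{k-1}\ge\zeta_k\ge\zeta\AND\zeta_k\ge\kappa-\tfrac12\gamma_1\bigl(\beta_1+(k-1)k\bb\bigr)>0,
\end{equation*}
the last inequality by \eqref{kappa}. We can therefore apply Theorem \ref{main} with a $\mu\in(0,\zeta_{k-1})$ that satisfies $\mu\ge\zeta-\sigma$, and also $\mu\ge1$ if $\zeta>1$. In each case, the stated rate follows from (c).
\end{proof}

\begin{rem}
Assumption (v) entered only through \eqref{blockM}. Since $\norm{\Pbb\nabla u}_{L^\infty}\lesssim\ep_k$, the proof applies unchanged under the weaker form of (v) in \cite[Remark 3.9]{BOO}, where $\Pbb w$ may appear alongside $\Pbb v$.
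\end{rem}

\appendix

\section{Calculus inequalities and local theory}\label{standard}

None of the following results involves the singular time. For the first two, see \cite[Ch.~13]{T}. All Sobolev indices are non-negative integers.

\begin{thm}[Sobolev and product estimates]\label{product}
If $m>n/2$, then $\norm{\phi}_{L^\infty}\lesssim\norm{\phi}_m$. If $m_1,m_2\ge m_3$ and $m_1+m_2-m_3>n/2$, then $\norm{\phi\otimes\psi}_{m_3}\lesssim\norm{\phi}_{m_1}\norm{\psi}_{m_2}$.
\end{thm}

\begin{thm}[Moser's estimate]\label{moser}
Suppose $k>n/2$ and $f=\Ord(1)$. Then $(t,u)\mapsto f(t,u)$ is a bounded continuous map into $H^k$ from the set of $(t,u)\in[T_0,0)\times H^k$ with $\norm{u}_k\le1$ and $\norm{u}_{L^\infty}\le\tilde R/2$.
\end{thm}

The next statement is the local theory of quasilinear symmetric hyperbolic systems, see \cite{K} and \cite[Ch.~16, \S\S1--2]{T}, applied on compact subintervals of $[T_0,0)$.

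\begin{thm}[Local existence and continuation]\label{local}
Suppose $k>n/2+1$, $u_0\in H^k$ and $\norm{u_0}_{L^\infty}<R$. Then \eqref{ivp1}--\eqref{ivp2} has a unique maximal solution $u\in C^0([T_0,T^*),H^k)\cap C^1([T_0,T^*),H^{k-1})$ with values in $B_R(V)$, where $T_0<T^*\le0$. If $\sup_t\norm{u(t)}_k<\infty$ and $\sup_t\norm{u(t)}_{L^\infty}<R$, then $T^*=0$.
\end{thm}

The last statement is an integration by parts when $z$ is smooth. It extends to the stated regularity by Friedrichs' lemma on mollifiers \cite{F}.

\begin{thm}[Energy identity]\label{identity}
Let $I$ be an interval, and let $S^0\in C^1(I\times\Sigma)$ and $S^i\in C^0(I,C^1(\Sigma))$ be symmetric. If $z\in C^0(I,L^2)$ and $S^0\partial_tz+S^i\nabla_iz=G\in C^0(I,L^2)$ in the sense of distributions, then $\ip{z}{S^0z}$ is continuously differentiable and
\begin{equation*}
\partial_t\ip{z}{S^0z}=\ip{z}{(\partial_tS^0+\nabla_iS^i)z}+2\ip{z}{G}.
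\end{equation*}
\end{thm}

\end{document}
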